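# Bethe residues and the superconformal index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bethe Ansatz formula writes the superconformal index of a four-dimensional gauge theory as a sum over solutions of elliptic equations, provided these solutions are isolated. We extend it to solution sets of any dimension and with any singularities. The contribution of each component is given by a Gaussian integral, and also by a finite sum of point residues with explicit rational coefficients. The result applies to $\mathcal N=4$ super-Yang–Mills theory with any semisimple gauge group. For $SU(3)$ we evaluate the index in closed form.

## 1. Introduction

At equal angular fugacities, the superconformal index of a gauge theory of rank $r$ is an elliptic hypergeometric integral
$$\mathcal I=\kappa\int_{[0,1]^r}Z(u)\,du_1\cdots du_r .$$
Anomaly cancellation makes the ratios $Q_i(u)=Z(u-\tau e_i)/Z(u)$ elliptic. Closset, Kim and Willett [CKW] and Benini and Milan [BM1] rewrote the index as
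$$\mathcal I=\kappa\sum_{Q_1=\dots=Q_r=1}\frac{Z}{\det H},\qquad H_{ij}=\frac1{2\pi i}\frac{\partial\log Q_i}{\partial u_j}.\tag{1.1}$$
This formula underlies the derivation of the entropy of $AdS_5$ black holes in [BM2].

Formula (1.1) presupposes that the solutions are isolated. That fails already for $\mathcal N=4$ super-Yang–Mills theory with group $SU(3)$. There the solutions include a curve, and the isolated solutions of Hong and Liu [HL] do not reproduce the index [AHL, BR, GHLP]. Families of dimension two occur for $SU(6)$ and $SO(8)$ [EFK].

The closest earlier work on the missing terms is by Cabo-Bizet and Li [CBL]. They propose that a family contributes through isolated points on it, and they check a cancellation of tachyonic terms for $U(3)$ and $SU(3)$. Their multivariate residues involve discrete choices, which are fixed by comparison with the original integral. A general proposal is made in [FK, §8]. The evaluation of these contributions in general is recorded as open in [EFK, §2.1].

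In this paper we compactify the solution set by resolving the indeterminacy of the $Q_i$. To each connected component $K$ of the result we attach a number $R_K$, its *Bethe residue*. At a nondegenerate solution it equals $Z/\det H$. Write $x_i=\operatorname{Im}u_i/\operatorname{Im}\tau$ and $\ell_i=\log Q_i$.

**Theorem 1.1.** *Under Assumption 2.2, which is a finite list of inequalities on the R-charges,*
$$\mathcal I=\kappa\sum_K R_K.\tag{1.2}$$
*For $K$ of any dimension, and a small neighbourhood $U_K$ of it,*
$$R_K=\lim_{t\to\infty}\int_{U_K}Z\,e^{x\cdot\ell-t|\ell|^2}\det\bigl(1+4\pi t\operatorname{Im}\tau\cdot\overline H\bigr)\,d\mu,\tag{1.3}$$
*where $\mu$ is the Haar probability measure of the torus $(\mathbb C/(\mathbb Z+\tau\mathbb Z))^r$. Moreover $R_K$ equals the finite sum (4.2) of residues at points of $K$.*

The $\mathcal N=4$ theory has three chemical potentials, with $\operatorname{Im}\Delta_a>0$ and $\Delta_1+\Delta_2+\Delta_3=2\tau$.

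**Theorem 1.2.** *For $\mathcal N=4$ super-Yang–Mills theory with any semisimple gauge group and very general $\Delta$, the conclusions of Theorem 1.1 hold.*

With $\theta$ and $\Gamma$ as in the Appendix, put
$$F(u)=\theta(u)\theta(-u)\prod_{a=1}^3\Gamma(\Delta_a+u)\Gamma(\Delta_a-u),\qquad S(u)=\frac{F(u-\tau)}{F(u)},$$
and set $\sigma=S'/S$, $\varphi=F'/F$, $\Gamma_0=\prod_a\Gamma(\Delta_a)$.

**Theorem 1.3.** *For general $\Delta$, the $SU(3)$ index is*
$$\mathcal I=(2\pi i)^2\kappa\,\Gamma_0^2\left[\sum_{3c=0}\frac{F(c)^2F(2c)}{3\sigma(c)^2}+\sum_{\sigma(p)=0}\frac{F(p)^2F(2p)}{\sigma'(p)\sigma(2p)}\left(3\varphi(p)-\frac{\sigma'(p)+\sigma'(2p)}{2\sigma(2p)}\right)\right].$$
*Both sums are taken on $\mathbb C/(\mathbb Z+\tau\mathbb Z)$. The first has the eight Hong–Liu terms. The second has six terms and is the contribution of the continuous family.*

Residues along positive-dimensional zero loci, and exponential integrals for them, were developed by Beasley and Witten [BW] and by Chang and Li [CL]. Formula (1.3) is of that type. Two further difficulties arise here. The weight $Z\,du$ is multivalued on the torus, and this produces the term $1$ in the determinant. It also has poles that meet the indeterminacy locus of the $Q_i$, and Assumption 2.2 controls them. Our cutoffs are in the style of Coleff and Herrera [CH]. A non-holomorphic periodic extension of $Z$, comparable to $Ze^{x\cdot\ell}$, appears in [CBM].

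We treat only equal angular fugacities, and we do not classify the components. For theories other than $\mathcal N=4$, Assumption 2.2 has to be checked.

**Convention.** We write $q=e^{2\pi i\tau}$, $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, $A=E^r$ and $du=du_1\wedge\dots\wedge du_r$. The constant is $\kappa=(q;q)_\infty^{2r}/|W|$, with $W$ the Weyl group.

## 2. Construction of the Bethe residue

### 2.1. The integrand

**Setup 2.1.** Identify the cocharacter lattice with $\mathbb Z^r$. The integrand is
$$Z(u)=\prod_{\rho}\Gamma(\rho(u)+\Delta_\rho)\prod_{\alpha}\theta(\alpha(u)).$$
Here $\alpha$ runs over all roots, and $\rho$ runs over the weights of the chiral multiplets, with multiplicity. We require:

1. $R_\rho:=\operatorname{Im}\Delta_\rho/\operatorname{Im}\tau>0$ for every $\rho$;
2. each $Q_i=Z(u-\tau e_i)/Z(u)$ descends to $A$ and is not identically $1$.

Each nonzero weight gives a *wall* $\{\rho(u)+\Delta_\rho=0\}\subset A$, with coefficient $c=R_\rho-1$. Each root gives a wall $\{\alpha(u)=0\}$, with coefficient $c=1$. A *flat* is a connected component of an intersection of one or more walls.

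**Assumption 2.2.** Every flat $X$ satisfies
$$d(X):=\operatorname{codim}X+\sum_{\text{walls }h\supset X}c_h>0 .$$

### 2.2. The compactified Bethe locus

A *model* is a birational morphism $\pi:Y\to A$ from a smooth projective variety on which all the $Q_i$ are morphisms to $\mathbb P^1$. Models exist by Hironaka's theorem. The *Bethe locus* is the compact set
$$\mathcal B=\{Q_1=\dots=Q_r=1\}\subset Y.$$
It may have components lying over points where the $Q_i$ are indeterminate, and these are included in (1.2).

The functions $Z$ and $x_i$ live on the covering $\widehat Y=Y\times_A(\mathbb C/\mathbb Z)^r$. For a prime divisor $D\subset Y$ with valuation $\nu$, put
$$e(D)=1+\nu(du)+\sum_h c_h\,\nu(h),$$
where $\nu(h)$ is the order along $D$ of a local equation of the wall $h$. The next lemma is the usual discrepancy computation for hyperplane arrangements (compare [M]).

**Lemma 2.3.** *We have $e(D)>0$ for every $D$.*

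*Proof.* Work at the image of a general point of $D$, where the walls have linear equations. If all $\nu(h)=0$, then $e(D)\ge1$.

Otherwise, for $0<s\le\max\nu(h)$, let $X_s$ be the flat cut out by the walls with $\nu(h)\ge s$. The equation of any wall containing $X_s$ is a linear combination of these equations, so it too has $\nu(h)\ge s$.

Choose linear coordinates $z_j$ adapted to the flag of the $X_s$. The form $\bigwedge_j d\log z_j$ has at most a simple pole along $D$. Hence
$$1+\nu(du)\ge\sum_j\nu(z_j)\ge\int\operatorname{codim}X_s\,ds .$$
Adding $\sum_h c_h\nu(h)$ gives $e(D)\ge\int d(X_s)\,ds>0$. ∎

Only finitely many $D$ have some $\nu(Q_i)\neq0$. So we can fix $0<\delta<1/4$ such that
$$\delta\sum_i|\nu(Q_i)|<e(D)\quad\text{for all }D,$$
and such that $Z$ is holomorphic where all $|x_i|\le\delta$.

**Lemma 2.4.** *Let $y\in\widehat Y$ and $J\subset\{1,\dots,r\}$. Suppose that*

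- *for $i\in J$, we have $Q_i(y)\ne1$ and $-1\le x_i(y)\le\delta$;*
- *for $i\notin J$, we have $Q_i(y)\in\mathbb C^*$ or $|x_i(y)|\le\delta$.*

*Then $Z\,du/\prod_{i\in J}(Q_i-1)$ is holomorphic at $y$.*

*Proof.* It suffices to bound the order along each prime divisor $D$ through $y$. Put $x=x(y)$.

The function $\Gamma$ has order $m-1$ at the points of $m\tau+\mathbb Z$. On a chiral wall through $\pi(y)$ we have $m=\rho(x)+R_\rho$. So the corresponding factor contributes order $\rho(x)+R_\rho-1$ to $Z$, and order $-\rho(e_i)$ to $Q_i$. A root contributes order $1$ to $Z$ and order $0$ to $Q_i$. Therefore
$$\nu(Z\,du)=e(D)-1-\sum_i x_i\,\nu(Q_i).\tag{2.1}$$

For $i\in J$,
$$\nu\bigl(1/(Q_i-1)\bigr)=\max(0,-\nu(Q_i))\ge x_i\nu(Q_i)-\delta|\nu(Q_i)| .$$
For $i\notin J$, we have $0\ge x_i\nu(Q_i)-\delta|\nu(Q_i)|$.

The order of our form is thus at least $e(D)-1-\delta\sum_i|\nu(Q_i)|>-1$. Being an integer, it is nonnegative. ∎

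In particular, $Z\,du$ is holomorphic wherever all $Q_i\in\mathbb C^*$.

### 2.3. The residue

Near $\mathcal B$ use the principal branch of $\ell_i=\log Q_i$. For small $\epsilon$, the set $U=\{|\ell_i|<\epsilon\text{ for all }i\}$ is a disjoint union of open sets $U_K$, one containing each connected component $K$ of $\mathcal B$.

A *kernel of type $i$* is a smooth function $G_i$ on the preimage in $\widehat Y$ of $U\setminus\{\ell_i=0\}$ with the following properties:

1. $G_i(u+\tau e_j)=Q_i^{\delta_{ij}}G_i(u)$;
2. $G_i-1/\ell_i$ extends smoothly across $\ell_i=0$;
3. $G_i=0$ where $|\ell_i|\ge\epsilon'$, for some $\epsilon'<\epsilon$.

An example is $\chi(\ell_i)e^{x_i\ell_i}/\ell_i$, where $\chi$ is a cutoff equal to $1$ near $0$.

By (2), the form $\bar\partial G_i$ extends smoothly across $\ell_i=0$. We always mean this smooth extension. Since $Z(u+\tau e_i)=Z(u)/Q_i$, the integrand below descends to $U$, and by (3) it has compact support there.

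**Definition 2.5.** The Bethe residue of $K$ is
$$R_K=\int_{U_K}Z\bigwedge_{i=1}^r\bigl(du_i\wedge\bar\partial G_i\bigr).$$

Two kernels of type $i$ differ by a smooth function satisfying (1) and (3). Changing $G_i$ therefore changes the integrand by the differential of a compactly supported $(r,r-1)$-form. By Stokes' theorem, $R_K$ is independent of the kernels, and hence of $\epsilon$.

Any two models are dominated by a third, through morphisms with connected fibres. So the set of components and their residues are also independent of the model.

**Example 2.6.** Suppose $K$ lies over an isolated solution that is on no chiral wall. Take $G_i=\chi(\ell_i)/\ell_i$ near one lift of this point, and extend it by (1). Then $R_K$ is $(2\pi i)^r$ times the Grothendieck residue of $Z\,du/(\ell_1\cdots\ell_r)$ [GH, Chapter 5]. If $\det H\ne0$, this is $Z/\det H$.

## 3. The index as a sum of Bethe residues

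Choose a smooth function $\lambda$ on $\mathbb R$ with $\lambda=0$ on $(-\infty,-\delta/2]$ and $\lambda=1$ on $[\delta/2,\infty)$. Define
$$g_i=Q_i^{\,n}\left(\frac1{Q_i-1}+\lambda(x_i-n)\right)\qquad\text{where }|x_i-n|\le\tfrac12,\ n\in\mathbb Z .$$
Adjacent expressions agree near $x_i=n+\frac12$. Where $Q_i\in\mathbb C^*$, the function $g_i$ is smooth away from $Q_i=1$. It satisfies (1), and it satisfies (2) near $Q_i=1$.

Let $\chi_i=\chi(\ell_i)$, extended by zero to $Y$, and put
$$\gamma_i^0=\bar\partial g_i,\qquad \gamma_i^1=\bar\partial(\chi_ig_i),\qquad \beta_i=(1-\chi_i)g_i .$$
All three are smooth wherever $Q_i\in\mathbb C^*$, and $\gamma_i^0-\gamma_i^1=\bar\partial\beta_i$.

**Lemma 3.1.** *For $1\le k\le r$, the form*
$$\omega_k=\beta_k\,Z\,du\wedge\gamma^1_1\wedge\dots\wedge\gamma^1_{k-1}\wedge\gamma^0_{k+1}\wedge\dots\wedge\gamma^0_r$$
*extends smoothly to $Y$. The same holds with $\beta_k$ replaced by $\gamma_k^0$ or $\gamma_k^1$.*

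*Proof.* By (1), these forms descend to a dense open subset of $Y$. Given a point of $Y$, choose its lift $y$ with $-1+\delta<x_i(y)\le\delta$ for all $i$. Near $y$ we then have $g_i=(Q_i-1)^{-1}+\lambda(x_i)$.

If $Q_i(y)\in\mathbb C^*$, the $i$-th factor is smooth near $y$. If $Q_i(y)\in\{0,\infty\}$, then near $y$
$$\gamma_i^1=0,\qquad\gamma_i^0=\bar\partial\lambda(x_i),\qquad\beta_i=(Q_i-1)^{-1}+\lambda(x_i).$$
Moreover $\lambda(x_i)$ vanishes near $y$ unless $|x_i(y)|\le\delta$.

Expanding the product, each nonzero term is a smooth form times one of the holomorphic forms of Lemma 2.4. ∎

**Theorem 3.2.** *Formula (1.2) holds.*

*Proof.* Each $\omega_k$ has type $(r,r-1)$, and the $\gamma$'s are $\bar\partial$-closed. Applying Stokes' theorem to $\omega_1,\dots,\omega_r$ in turn gives
$$\int_YZ\bigwedge_i(du_i\wedge\gamma_i^0)=\int_YZ\bigwedge_i(du_i\wedge\gamma_i^1).$$
The right side is $\sum_KR_K$, because the $\chi_ig_i$ are kernels.

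Compute the left side on the fundamental domain $|x_i|\le\frac12$, writing $u=s+\tau x$ with $s$ real. It equals
$$\int\prod_i\lambda'(x_i)\left(\int_{[0,1]^r}Z(s+\tau x)\,ds\right)dx .$$
On the support of $\prod_i\lambda'(x_i)$, the inner integral is $\mathcal I/\kappa$ by Cauchy's theorem. ∎

## 4. Exponential form and finite form of the Bethe residue

This section uses only that $Z\,du$ is holomorphic where all $Q_i\in\mathbb C^*$.

### 4.1. The exponential form

**Proposition 4.1.** *Formula (1.3) holds.*

*Proof.* For every $t>0$, the function $G_i=\chi(\ell_i)e^{x_i\ell_i-t|\ell_i|^2}/\ell_i$ is a kernel. Where $\chi(\ell_i)=1$,
$$\bar\partial G_i=e^{x_i\ell_i-t|\ell_i|^2}\bigl(\bar\partial x_i-t\,d\bar\ell_i\bigr).$$
We have
$$\bar\partial x_i=\frac{i\,d\bar u_i}{2\operatorname{Im}\tau},\qquad d\bar\ell_i=-2\pi i\sum_j\overline{H_{ij}}\,d\bar u_j .$$
So where all the cutoffs equal $1$, the integrand of Definition 2.5 is that of (1.3).

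On the rest of $U_K$, both integrands are $O(t^re^{-ct})$ for some $c>0$, as forms on the relatively compact subset $U_K$ of $Y$. ∎

### 4.2. The finite form

Choose the model so that the divisor $\mathcal D=\bigcup_i\{Q_i=1\}$ has simple normal crossings near $\mathcal B$. Choose constants $b_i\in\mathbb C$ so that this remains true after adding the *slices* $L_i=\{u_i=b_i\}\subset Y$. General constants work, by Sard's theorem.

A *vertex* is a point $P\in\mathcal B$ lying on $r$ components of $\mathcal D\cup\bigcup_iL_i$. There are finitely many vertices. At a vertex $P$, set up the following data:

- $J=\{i:P\in L_i\}$ and $n=r-|J|$;
- $D_1,\dots,D_n$ are the components of $\mathcal D$ through $P$, with local equations $y_1,\dots,y_n$;
- for each $i$, the monomial $M_i(\xi)$ is the product of those $\xi_j$ for which $D_j\subset\{Q_i=1\}$.

Define the rational number
$$m(P)=\int_{[0,1]^n}\prod_{i\in J}(1-M_i)\cdot\det\Bigl(\frac{\partial M_i}{\partial\xi_j}\Bigr)_{i\notin J,\ 1\le j\le n}\,d\xi .\tag{4.1}$$

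Let $\Phi(s,\ell)$ be the Kronecker function of the Appendix. Lift $P$ so that $u_i=b_i$ for $i\in J$. On $\bigcap_{i\in J}L_i$ consider the meromorphic $n$-form
$$\omega_P=Z\bigwedge_{i\notin J}\Phi(u_i-b_i,\ell_i)\,du_i .$$
Its poles near $P$ lie on $y_1\cdots y_n=0$. Let $\operatorname{Res}_P\omega_P$ be its Laurent coefficient of $\bigwedge_j dy_j/y_j$. Reordering the $D_j$ changes this coefficient and $m(P)$ by the same sign.

**Theorem 4.2.** *For every component $K$,*
$$R_K=\sum_{\text{vertices }P\in K}(2\pi i)^{n}\,m(P)\operatorname{Res}_P\omega_P .\tag{4.2}$$

*Proof.* For each component $D$ of $\mathcal D$, and for each slice, choose a cutoff $\chi_D$ equal to $1$ near $D$ and supported in a thin tube around $D$. Near each vertex on $D$, take it to be a radial function of the local equation of $D$. Put
$$\chi_i=1-\prod_{D\subset\{Q_i=1\}}(1-\chi_D).$$

Choose $b_i'\ne b_i$ in $E$, and let $\Psi_i=\Phi(u_i-b_i',\ell_i)-\Phi(u_i-b_i,\ell_i)$. Define
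$$G_i=\chi_i\bigl(\Phi(u_i-b_i,\ell_i)+\chi_{L_i}\Psi_i\bigr).$$
For thin tubes this is a kernel. Indeed, the pole on $L_i$ cancels, and $\chi_{L_i}$ vanishes near $u_i=b_i'$.

Each $\bar\partial G_i$ is a linear combination of the forms $\bar\partial\chi_D$ and $\bar\partial\chi_{L_i}$, and it is supported near $\{Q_i=1\}$. A nonzero term in the product of all $r$ of them involves $r$ distinct cutoffs. So for thin tubes the integrand is supported in disjoint coordinate polydiscs around the vertices.

Near a vertex $P$, exactly $r$ cutoffs are nonconstant, and each must be differentiated once. The cutoff $\chi_{L_i}$ occurs only in $G_i$. The integrand there is therefore
$$Z\bigwedge_{i\in J}\bigl(du_i\wedge\chi_i\Psi_i\,\bar\partial\chi_{L_i}\bigr)\wedge\bigwedge_{i\notin J}\bigl(du_i\wedge\Phi(u_i-b_i,\ell_i)\,\bar\partial\chi_i\bigr).$$
Here $\chi_i=1-M_i(\xi)$ with $\xi_j=1-\chi_{D_j}$, so
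$$\bar\partial\chi_i=\sum_j\frac{\partial M_i}{\partial\xi_j}\,\bar\partial\chi_{D_j}.$$

In one variable, let $\chi$ be a radial cutoff, $f$ a polynomial, and $G$ a meromorphic function whose only pole is at $0$. Integrating over circles gives
$$\int G(y)f(1-\chi)\,dy\wedge\bar\partial\chi=2\pi i\operatorname{Res}_0G\cdot\int_0^1f(\xi)\,d\xi .$$
We apply this in each coordinate.

For $i\in J$, the function $\Psi_i$ is $1/(2\pi i(u_i-b_i))$ plus a holomorphic function. Integrating in $u_i$ therefore restricts the remaining factors to $L_i$. Integrating in $y_1,\dots,y_n$ then gives $(2\pi i)^n m(P)\operatorname{Res}_P\omega_P$. ∎

This completes the proof of Theorem 1.1.

## 5. The $\mathcal N=4$ theory

Here $Z=\Gamma_0^{\,r}\prod_{\alpha>0}F(\alpha(u))$, so
$$Q_i=\prod_{\alpha>0}S(\alpha(u))^{\alpha(e_i)}.$$
By the Appendix, $S$ is elliptic, with zeros at the $\Delta_a$ and poles at the $-\Delta_a$.

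Call $\Delta$ *independent* if the images of $\Delta_1$ and $\Delta_2$ in $E$ are linearly independent over $\mathbb Z$. Then any two of the $\Delta_a$ are independent. Distinct chiral walls then have no common component, so each $Q_i$ is nonconstant and Setup 2.1 holds.

We use the following theorem of Vinberg [V]. If $\mathfrak l=\bigoplus_k\mathfrak l_k$ is a $\mathbb Z$-graded complex semisimple Lie algebra, then the connected group with Lie algebra $\mathfrak l_0$ has finitely many orbits on $\mathfrak l_1$. In particular $\dim\mathfrak l_1\le\dim\mathfrak l_0$.

**Proposition 5.1.** *Let $\Delta$ be independent. For any numbers $0<R_a\le1$ with $R_1+R_2+R_3=2$, giving the walls of type $a$ the coefficient $R_a-1$ makes $d(X)>0$ for every flat $X$.*

*Proof.* Let $c=\operatorname{codim}X$. Let $n_0$ be the number of roots vanishing on $X$, and $n_a$ the number of roots equal to $-\Delta_a$ on $X$. Since $\sum_a(1-R_a)=1$,
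$$d(X)=\sum_a(1-R_a)(c+n_0-n_a).$$

Let $\Sigma_a$ be the set of roots that are constant on $X$ with value in $\mathbb Z\Delta_a\subset E$. It is a closed root subsystem of rank at most $c$. Its root vectors generate a semisimple Lie algebra $\mathfrak l$.

As $\Delta_a$ has infinite order, the rule $\alpha|_X=-k\Delta_a$ defines a $\mathbb Z$-grading of $\mathfrak l$. We have $\dim\mathfrak l_0=\operatorname{rk}\Sigma_a+n_0$ and $\dim\mathfrak l_1=n_a$. Hence
$$n_a\le\operatorname{rk}\Sigma_a+n_0\le c+n_0,$$
and $d(X)\ge0$.

Suppose $d(X)=0$. At least two indices $a,b$ have $R_a,R_b<1$, and for both of them equality holds above. So $\operatorname{rk}\Sigma_a=c$ and $n_b>0$. A root equal to $-\Delta_b$ on $X$ annihilates the tangent space of $X$, so it lies in the rational span of $\Sigma_a$. Then a nonzero multiple of $\Delta_b$ lies in $\mathbb Z\Delta_a$, contradicting independence. ∎

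Thus Theorem 1.1 applies to every independent $\Delta$ with $0<\operatorname{Im}\Delta_a\le\operatorname{Im}\tau$. This region contains the superconformal R-charges $R_a=2/3$. We now remove the upper bound.

*Proof of Theorem 1.2.* Let $\Delta$ be independent, with all $\operatorname{Im}\Delta_a>0$. We first show that $Z\,du$ is holomorphic where all $Q_i\in\mathbb C^*$.

A divisor $D$ through such a point has $\nu(Q_i)=0$ for all $i$. This says that $\sum_h\nu(h)\alpha_h=0$, where the sum is over the chiral walls $h=\{\alpha_h(u)+\Delta_a=0\}$.

Let $N_a$ be the sum of the $\nu(h)$ over the walls of type $a$. Evaluating the relation at a point of $\pi(D)$ gives $\sum_aN_a\Delta_a=0$ in $E$. Hence $N_1=N_2=N_3$.

It follows that $e(D)$ is unchanged when each $R_a$ is replaced by $2/3$. Proposition 5.1 and Lemma 2.3 give $e(D)>0$, and (2.1) gives $\nu(Z\,du)\ge0$. So the residues $R_K$ are defined, and Section 4 applies to them.

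It remains to prove (1.2). The $Q_i$ are rational functions on $A\times E^2$, where $E^2$ parametrizes $(\Delta_1,\Delta_2)$. Resolve them on this product. Over a nonempty Zariski open set $V\subset E^2$ we obtain a smooth family of models.

Shrink $V$ so that it misses the image of every non-dominant divisor in the preimage of the walls. Independent parameters are dense. So by the first part, the relative form $Z\,du$ has no pole on the part of the family where all $Q_i\in\mathbb C^*$.

Use the kernels $\chi(\ell_i)e^{x_i\ell_i}/\ell_i$ on the total space. Then $\sum_KR_K$ is the fibre integral of a $\bar\partial$-closed form, so it is holomorphic in $\Delta$ over $V$. It equals $\mathcal I/\kappa$ on a nonempty open set, by Theorem 3.2 and continuity. The preimage of $V$ in $\{\operatorname{Im}\Delta_a>0\}$ is connected, so the two functions agree on all of it. ∎

## 6. The $SU(3)$ index

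We use the cocharacter lattice of the adjoint group, which does not change the index. Let $u,v$ be the simple roots and $w=-u-v$. Then
$$Z=\Gamma_0^2F(u)F(v)F(w),\qquad Q_1=\frac{S(u)}{S(w)},\qquad Q_2=\frac{S(v)}{S(w)}.$$
Take $\Delta$ very general. The final identity then extends by meromorphy.

### 6.1. The Bethe locus

The solution set is known from [BR]; see [DGZ] for a description by lines. We recall what we need.

The map $S:E\to\mathbb P^1$ has degree three, and each of its fibres sums to zero. Let $\wp'=L$, with $L$ linear in $\wp$, be the line through the $\Delta_a$. Comparing divisors and values at $0$ gives $S=(L-\wp')/(L+\wp')$.

So the fibres of $S$ are cut out by the lines through a general point of the axis $\wp'=0$. That point lies neither on the cubic nor on a flex tangent. Hence $S$ has six simple critical points $p$. Each has critical value in $\mathbb C^*$, satisfies $2p\ne0$, and has fibre $\{p,p,-2p\}$.

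Let $B$ be the curve of ordered fibres $(u,v,w)$ of $S$. It is smooth and connected, of genus four. We have
$$\{Q_1=1\}=B\cup\{u=w\},\qquad\{Q_2=1\}=B\cup\{v=w\}.$$
Each diagonal meets $B$ transversally in six points. The two diagonals meet transversally in the nine points $u=v=w=c$ with $3c=0$, and these are not on $B$.

The $Q_i$ are indeterminate at the twelve points of $B$ over $S=0,\infty$. One blow-up resolves each of them, and the exceptional curve meets $\mathcal D$ only in one point of $B$. At the other indeterminacy points, one of the $Q_i$ is regular with value $0$ or $\infty$, so they play no role.

Thus $\mathcal B$ is the disjoint union of $B$ and the nine points. At the latter, $\det(\partial\ell_i/\partial u_j)=3\sigma(c)^2$. Example 2.6 gives the first sum in Theorem 1.3, in which the term $c=0$ vanishes.

### 6.2. The contribution of the curve

Apply Theorem 4.2 with $b_1=b_2=b$ general. The vertices on $B$ are of two kinds.

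- There are twelve intersections of $B$ with the diagonals. At $B\cap\{u=w\}$, list the diagonal first. Then $M_1=\xi_1\xi_2$ and $M_2=\xi_2$, so $m=1/2$.
- There are four intersections of $B$ with the slices. At these, $m=\int_0^1(1-\xi)\,d\xi=1/2$.

By the symmetry $u\leftrightarrow v$,
$$R_B=(2\pi i)^2\sum_p\varrho_p+2\pi i\,f(b).\tag{6.1}$$
Here $\varrho_p$ is the residue at $(u,v,w)=(p,-2p,p)$, and
$$f(v)=\sum_{(u,v,w)\in B}\frac{Z}{\sigma(u)+\sigma(w)},$$
the sum being over the two points of $B$ above $v$.

The form $f\,dv$ is the trace of the Poincaré residue of $Z\,du\wedge dv/\ell_1$ along $B$. So $f$ is elliptic, with poles only at the points $-2p$.

Put
$$Z_p=\Gamma_0^2F(p)^2F(2p),\qquad k=\sigma'(p),\qquad n=\sigma(2p),\qquad n'=-\sigma'(2p).$$
Since $\sigma$ is even, $n$ and $n'$ are the values of $\sigma$ and $\sigma'$ at $-2p$.

On $B$, write $u=p+\varepsilon$, $w=p+\varepsilon'$ and $v=-2p+\eta$, so that $\eta=-\varepsilon-\varepsilon'$. The equations $S(u)=S(w)=S(v)$ give
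$$\varepsilon+\varepsilon'=-\frac{\sigma''(p)}{3k}\varepsilon^2+O(\varepsilon^3),\qquad n\eta=\frac k2\varepsilon^2+O(\varepsilon^3).$$
Therefore $\sigma''(p)=3k^2/(2n)$ and $\sigma(u)+\sigma(w)=2k\eta+O(\varepsilon^3)$. It follows that
$$\operatorname{Res}_{-2p}f=Z_p/k,\qquad f(p)=2Z_p/n .\tag{6.2}$$

To compute $\varrho_p$, first take the residue along the diagonal $u=w=p+\varepsilon$, $v=-2p-2\varepsilon$. With $\zeta$ as in the Appendix, this gives
$$\varrho_p=-\operatorname{Res}_{\varepsilon=0}\frac{Z}{\sigma(u)}\left(\frac1{\ell_2}+\zeta(v-b)\right).$$
On the diagonal, up to terms of higher order,
$$Z=Z_p\bigl(1+2(\varphi(p)-\varphi(-2p))\varepsilon\bigr),$$
$$\sigma(u)=k\varepsilon\Bigl(1+\frac{3k}{4n}\varepsilon\Bigr),\qquad \ell_2=-2n\varepsilon\Bigl(1-\Bigl(\frac{n'}n-\frac k{4n}\Bigr)\varepsilon\Bigr).$$
Set $h(v)=\varphi(v)/\sigma(v)+\zeta(v-b)$. Then
$$\varrho_p=\frac{Z_p}{nk}\left(\varphi(p)+\frac{n'-k}{2n}\right)-\frac{Z_p}{k}\,h(-2p).\tag{6.3}$$

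Since $\varphi(v+\tau)=\varphi(v)-\sigma(v)$ and $\zeta(s+\tau)=\zeta(s)+1$, the function $h$ is elliptic. It has at most simple poles, at $b$, at the six points $p$, and at $0$. The last is cancelled in the product $fh$, because $F(0)=0$ gives $f(0)=0$.

The residue theorem for $fh$ on $E$, together with (6.2), gives
$$\sum_p\frac{Z_p}{k}h(-2p)+\sum_p\frac{2Z_p\varphi(p)}{nk}-\frac{f(b)}{2\pi i}=0 .$$
Combining this with (6.1) and (6.3),
$$R_B=(2\pi i)^2\sum_p\frac{Z_p}{nk}\left(3\varphi(p)+\frac{n'-k}{2n}\right).$$
This is the second sum in Theorem 1.3, which is now proved. ∎

## 7. Appendix: theta and gamma functions

With $z=e^{2\pi iu}$, put
$$\theta(u)=\prod_{k\ge0}(1-zq^k)(1-z^{-1}q^{k+1}),\qquad\Gamma(u)=\prod_{j,k\ge0}\frac{1-z^{-1}q^{j+k+2}}{1-zq^{j+k}} .$$
These satisfy
$$\theta(u+\tau)=\theta(-u)=-z^{-1}\theta(u),\qquad\Gamma(u+\tau)=\theta(u)\Gamma(u),\qquad\frac1{\Gamma(u)\Gamma(-u)}=\theta(u)\theta(-u).$$
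The last identity shows that Setup 2.1 has the usual vector multiplet factor.

The first two identities, with $\sum_a\Delta_a=2\tau$, give
$$S(u)=-z^{-1}\prod_a\frac{\theta(\Delta_a-u)}{\theta(\Delta_a+u)}.$$
This function is elliptic, with $S(0)=-1$ and $S(-u)=1/S(u)$.

The Kronecker function is
$$\Phi(s,\ell)=(q;q)_\infty^2\,\frac{\theta(s-\ell/2\pi i)}{\theta(s)\,\theta(-\ell/2\pi i)} .$$
It has period $1$ in $s$ and satisfies $\Phi(s+\tau,\ell)=e^\ell\Phi(s,\ell)$. For small $\ell$, its poles are simple and lie on $\ell=0$ and on $s\in\mathbb Z+\tau\mathbb Z$. Near the origin,
$$\Phi=\frac1\ell-\frac1{2\pi is}+\text{holomorphic}.$$
Define $\zeta$ by $\Phi(s,\ell)=1/\ell+\zeta(s)+O(\ell)$. Then $\zeta(s+1)=\zeta(s)$ and $\zeta(s+\tau)=\zeta(s)+1$, and $\zeta$ has residue $-1/2\pi i$ at $0$.
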